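\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title[Rational curves and Seshadri constants via the K3 cover]{Rational curves and Seshadri constants on Enriques surfaces via the K3 cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galati and Knutsen showed by degeneration that, on a very general Enriques surface, rational curves are numerically $2$-divisible and Seshadri constants are given by Cossec's $\phi$-function. We prove both theorems without reducible limits. The first takes a few lines on the K3 cover and gives divisibility in the Picard group. The second comes down to a count of parameters for four symmetric bilinear forms on $\CC^4$.
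\end{abstract}

\maketitle

\section{Introduction}

A complex Enriques surface $S$ is the quotient of a K3 surface $X$ by a fixed point free involution $\iota$. We write $\pi\colon X\to S$ for the quotient map. If $S$ is general\footnote{\emph{General} means outside a proper Zariski-closed subset of the relevant parameter space, and \emph{very general} means outside countably many such subsets.}, all its rational curves are singular. The easiest ones to find are fibers of elliptic pencils, and these are linearly equivalent to twice a half-fiber. Galati and Knutsen \cite[Thm.~1.1]{GK} proved that on a very general $S$ every rational curve is $2$-divisible in $\Num(S)$. We prove their theorem in a slightly stronger form.

\begin{thm}\label{thm:rational}
Every irreducible rational curve on a very general Enriques surface $S$ is $2$-divisible in $\Pic(S)$, and hence in $\Num(S)$.
\end{thm}

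The proof in \cite{GK} degenerates $S$ to a reducible surface. It needs a smoothing theorem for that surface, the classification of the components of the moduli spaces of polarized Enriques surfaces \cite{Kn}, a suitable limit of each line bundle that is not $2$-divisible \cite[\S 7]{CDGK3}, and a separate argument for half-fibers. In \S\ref{sec:rational} we lift the curve to $X$ and push its class forward again. The only input is the classical description of $\Pic(X)$.

The ingredients of this argument are not new. Ciliberto, Dedieu, Galati and Knutsen \cite[Prop.~1]{CDGK1} used the same description of $\Pic(X)$ for \emph{nodal} curves that split in $X$. They obtained $2$-divisibility from the dimension of Severi varieties and a Reider-type theorem. Pesatori \cite[\S 3.1]{Pe} observed that the two components of a split curve are linearly equivalent whatever its singularities. Our point is that a push-forward completes the proof. Theorem \ref{thm:rational} also answers the first part of \cite[Question~1.2]{GK} negatively, since no system $|2D+K_S|$ on a very general $S$ contains an irreducible rational curve.

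The other main theorem of \cite{GK} computes Seshadri constants. For a big and nef line bundle $H$ on $S$, the global Seshadri constant \cite{De} is
\[
\varepsilon(H)=\inf_{x\in C\subset S}\frac{C\cdot H}{\mult_xC},
\]
where $C$ runs over irreducible curves. For an effective $L$ with $L^2>0$, Cossec's invariant \cite{Co2} is
\[
\phi(L)=\min\{E\cdot L\mid E \text{ effective},\ E\neq0,\ E^2=0\}.
\]
Szemberg \cite{Sz} showed that $\varepsilon(H)$ is rational. Its value was found in \cite[Thm.~1.3]{GK}:

\begin{thm}\label{thm:seshadri}
On a very general Enriques surface, $\varepsilon(H)=\phi(H)$ for every big and nef line bundle $H$.
\end{thm}

We prove this in \S\ref{sec:seshadri}. As in \cite{GK}, we reduce to excluding a rational curve $C\equiv2D$ with a point of multiplicity $7$, where $D^2=10$ and $\phi(D)=3$. Our reduction needs neither the fundamental presentations of \cite{Kn} nor the list of extremal line bundles of \cite{KL}. The exclusion is the new step. The lift of $C$ would have multiplicities $5$ and $2$ at two conjugate points of $X$, and we rule this out by a Taylor expansion on a smooth complete intersection in $\PP^3\times\PP^3$. The only moduli space of polarized surfaces that enters is the classical one of Fano polarizations.

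\section{Background results}\label{sec:background}

We write $\sim$ for linear and $\equiv$ for numerical equivalence. The lattice $\Num(S)$ is even and unimodular of signature $(1,9)$. By Riemann--Roch, a divisor of non-negative square is effective if it has positive intersection with some effective divisor of non-negative square.

\subsection{The Picard group of the K3 cover}

The following fact is classical.

\begin{lemma}\label{lem:pic}
If $S$ is very general, then $\pi^*\colon\Pic(S)\to\Pic(X)$ is surjective.
\end{lemma}

\begin{proof}
Let $\Lambda\subset H^2(X,\ZZ)$ be the lattice on which $\iota^*=-1$. It has signature $(2,10)$, and the moduli space of Enriques surfaces is an open subset of an arithmetic quotient of its period domain \cite[VIII, \S\S19--21]{BHPV}. Off countably many divisors in the moduli space, no nonzero vector of $\Lambda$ is orthogonal to the period of $X$.

For $M\in\Pic(X)$, the class $M-\iota^*M$ lies in $\Lambda$ and is orthogonal to the period. Hence $M\simeq\iota^*M$. After rescaling, such an isomorphism lifts $\iota$ to an involution of $M$, so $M$ descends to $S$.
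\end{proof}

\subsection{The $\phi$-function}

The two inequalities below are \cite[Cor.~2.7.1]{CD} and part of \cite[Prop.~1.4]{KL}. We include a short proof of both, using the classical reduction by quadratic transformations.

\begin{lemma}\label{lem:phi}
Let $L$ be an effective divisor with $L^2>0$ on an Enriques surface. Then $L^2\geq\phi(L)^2$. If this inequality is strict, then $L^2\geq\phi(L)^2+\phi(L)-2$.
\end{lemma}

\begin{proof}
Let $P$ be the blow-up of $\PP^2$ at ten general points, with the usual basis $\ell,e_1,\dots,e_{10}$ of $\Pic(P)$. The lattice $K_P^\perp$ is even and unimodular of signature $(1,9)$, so it is isometric to $\Num(S)$. Choose an isometry under which $L=d\ell-\sum d_ie_i$, with $d$ positive and minimal and $d_1\geq\dots\geq d_{10}$. The reflection in $\ell-e_1-e_2-e_3$ preserves the positive cone and replaces $d$ by $2d-d_1-d_2-d_3$. Thus $d\geq d_1+d_2+d_3$.

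The isotropic class $E=3\ell-e_1-\dots-e_9\in K_P^\perp$ lies on the boundary of the positive cone. It is therefore effective on $S$, and $k:=d_{10}=E\cdot L\geq\phi(L)$. The class $M=L+kK_P$ on $P$ satisfies $M^2=L^2-k^2$ and $M\cdot K_P=-k$. It is a non-negative combination of nef classes:
\begin{align*}
M={}&(d-d_1-d_2-d_3)\ell+(d_1-d_2)(\ell-e_1)+(d_2-d_3)(2\ell-e_1-e_2)\\
&+\sum_{j=3}^{9}(d_j-d_{j+1})(3\ell-e_1-\dots-e_j).
\end{align*}
So either $L^2=k^2$, or $M$ is big and nef. In the latter case $L^2>k^2$, and Kawamata--Viehweg vanishing gives
\[
0\leq h^0(K_P+M)=1+\tfrac12(L^2-k^2-k).
\]
Both assertions follow, as $k$ is an integer with $k\geq\phi(L)$.
\end{proof}

\subsection{Fano polarizations and webs of quadrics}\label{ss:webs}

By a \emph{Fano polarization} we mean an ample $D\in\Pic(S)$ with $D^2=10$ and $\phi(D)=3$. The moduli space of such pairs $(S,D)$ is irreducible of dimension $10$ (Verra \cite{Ve}; see also \cite[\S\S1--2]{CDGK2}).

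We recall the classical example, the Cayley model of a Reye congruence \cite{Co1}. A \emph{web} is a four-dimensional space $W$ of symmetric bilinear forms on $\CC^4$. It defines
\[
X_W=\{(x,y)\in\PP^3\times\PP^3\mid w(x,y)=0\text{ for all }w\in W\},
\qquad \iota(x,y)=(y,x).
\]
For general $W$ this is a smooth K3 surface disjoint from the diagonal, and $\OO_{X_W}(1,1)$ is the pull-back of a Fano polarization on the Enriques surface $X_W/\iota$. By the Koszul complex, $H^0(\OO_{X_W}(1,1))$ is the space of all bilinear forms modulo $W$.

For general $W$, both projections $X_W\to\PP^3$ are immersions. Indeed, the fiber over $x$ is a linear space. It has positive dimension only if $w\mapsto w(x,\cdot)$ has rank at most $2$ on $W$, and for each $x\in\PP^3$ this condition on $W$ has codimension $4$.

\section{Rational curves}\label{sec:rational}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
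Let $C\subset S$ be an irreducible rational curve. Since $\PP^1$ is simply connected and $\pi$ is \'etale, the normalization $\PP^1\to C\subset S$ lifts to $X$. The image $C'\subset X$ of the lift maps birationally onto $C$, so $\pi_*C'=C$. By Lemma \ref{lem:pic}, $C'\sim\pi^*D$ for some $D\in\Pic(S)$. Therefore
\[
C=\pi_*C'\sim\pi_*\pi^*D=2D.\qedhere
\]
\end{proof}

In particular $C^2$ is divisible by $8$, so $S$ contains no $(-2)$-curve. Hence every effective divisor of positive square on $S$ is ample.

\section{Seshadri constants}\label{sec:seshadri}

We begin with a numerical bound. The idea of subtracting isotropic divisors one at a time is taken from \cite[\S 4]{GK}.

\begin{lemma}\label{lem:degree}
Let $H$ be big and nef on an Enriques surface, and let $n\geq1$ be an integer. If $L\neq0$ is effective and $L^2\geq n(n-1)$, then $L\cdot H\geq n\phi(H)$.
\end{lemma}

\begin{proof}
If $L^2=0$, then $n=1$ and the claim holds by the definition of $\phi(H)$. If $L^2\geq n^2$, the Hodge index theorem and Lemma \ref{lem:phi} give $L\cdot H\geq\sqrt{L^2H^2}\geq n\phi(H)$.

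Otherwise $0<L^2<n^2$, so $n\geq2$. By Lemma \ref{lem:phi} there is an effective $E$ with $E^2=0$ and $0<E\cdot L\leq n-1$. Then $(L-E)^2\geq(n-1)(n-2)$ and $(L-E)\cdot E>0$, so $L-E$ is effective and nonzero. By induction $(L-E)\cdot H\geq(n-1)\phi(H)$, and we add $E\cdot H\geq\phi(H)$.
\end{proof}

The next proposition disposes of the one case that numerical arguments will leave open. Jets on a particular Cayley model are also used to study general Fano polarizations in \cite[Thm.~6.19]{FDR}. Here we count parameters in order to control every point of the surface.

\begin{prop}\label{prop:web}
Let $W$ be a general web. There is no point $z\in X_W$ for which some divisor in $|\OO_{X_W}(1,1)|$ has multiplicity at least $5$ at $z$ and at least $2$ at $\iota(z)$.
\end{prop}

\begin{proof}
Fix $z=((1:0:0:0),(0:1:0:0))$. Consider the webs for which $X_W$ is a smooth surface at $z$ and both projections are immersive at $z$. They depend on $20$ parameters. Call such a web \emph{bad} if some bilinear form $b\notin W$ vanishes on $X_W$ to order at least $5$ at $z$ and at least $2$ at $\iota(z)$. All webs depend on $24$ parameters, and $\GL_4$ acts transitively on the six-dimensional complement of the diagonal. As $17+6<24$, it suffices to show that \emph{the bad webs have codimension at least $3$} in our $20$-dimensional family.

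Use affine coordinates $x=(1,\lambda,\alpha)$ and $y=(\mu,1,\beta)$ centered at $z$, with $\alpha,\beta\in\CC^2$. The symmetric forms vanishing at $z$ are spanned by $\lambda$, $\mu$, the components of
\[
A=\alpha+\lambda\beta,\qquad B=\beta+\mu\alpha,
\]
and the space
\[
N=\langle\alpha_1\beta_1,\ \alpha_1\beta_2+\alpha_2\beta_1,\ \alpha_2\beta_2\rangle.
\]
Let $T\subset\CC^6$ be the tangent plane to $X_W$ at $z$. A basis of $W$ is obtained from four linear equations of $T$ by replacing $\alpha,\beta$ with $A,B$ and adding an arbitrary element of $N$ to each. Thus $W$ amounts to $T$ ($8$ parameters) and a point of $N^4$ ($12$ parameters). A bar will denote restriction to $T$, and $\mm$ is the maximal ideal of $X_W$ at $z$. Once local coordinates on $X_W$ are chosen, $b_j$ denotes the part of degree $j$ of $b|_{X_W}$.

Suppose that $W$ is bad. Subtracting an element of $W$ removes the linear part of $b$, so that
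\[
b=q(\alpha,\beta)+\lambda p(\beta)+\mu p'(\alpha)+d\lambda\mu\neq0,
\]
with $q$ bilinear and $p,p'$ linear. Then $b(y,x)=q(\beta,\alpha)+p(\alpha)+p'(\beta)+d$. The condition at $\iota(z)$ therefore reads
\begin{equation}\label{eq:conj}
d=0\qquad\text{and}\qquad p(\alpha)+p'(\beta)=0\ \text{ on }T.
\end{equation}

We may change the basis of $\CC^4$, keeping its first two vectors. To first order, this lets us apply one element of $\GL_2$ to both $\alpha$ and $\beta$, add a linear form in $\alpha$ to $\lambda$, and add a linear form in $\beta$ to $\mu$. Since $(\lambda,\alpha)$ and $(\mu,\beta)$ are injective on $T$, each of $\alpha,\beta\colon T\to\CC^2$ has rank $1$ or $2$.

\smallskip
\noindent\emph{Case 1: both ranks are $2$.}
We may assume that $T$ is given by $\lambda=\mu=0$ and $\beta=\kappa\alpha$, with $\kappa\in\GL_2$. We discard the planes with $\kappa$ scalar, which have codimension $3$. The equations of $X_W$ are
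\[
\lambda=f,\qquad \mu=g,\qquad \beta=\kappa\alpha+\psi+\lambda\kappa\beta-\mu\alpha,
\]
with $f,g\in N$ and $\psi\in N^2$. We take $\alpha$ as local coordinates.

Write $\wedge$ for the determinant on $\CC^2$. The equation $b_2=q(\alpha,\kappa\alpha)=0$ means that $q=c\,\kappa\alpha\wedge\beta$ for some $c\in\CC$. With \eqref{eq:conj} we get, on $X_W$,
\[
b=c\,\kappa\alpha\wedge(\psi+\lambda\kappa\beta-\mu\alpha)+\mu p'(\alpha)-\lambda p'(\kappa\beta).
\]
Substituting $\lambda=f$, $\mu=g$ and $\beta=\kappa\alpha+\bar\psi \pmod{\mm^3}$ gives
\begin{align*}
b_3&=c\,\kappa\alpha\wedge\bar\psi+\bar g\,p'(\alpha)-\bar f\,p'(\kappa^2\alpha),\\
b_4&=c\,(\bar g+\bar f\det\kappa)\,\alpha\wedge\kappa\alpha+(\text{terms of degree two in }f,g,\psi).
\end{align*}
The forms in $N$ vanish simultaneously only where $\alpha=0$ or $\beta=0$. Hence $\bar N$ contains two coprime binary quadrics, and these generate all binary cubics.

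Suppose $c\neq0$, say $c=1$, and fix $p'$. The map $\psi\mapsto\kappa\alpha\wedge\bar\psi$ is onto the cubics. So $b_3=0$ defines a linear subspace of codimension $4$ in $N^4$, on which $f$ and $g$ are arbitrary. Since $\kappa$ is not scalar, $\alpha\wedge\kappa\alpha\neq0$. Thus $b_4$, as a polynomial map on this subspace, has nonzero linear part, and $b_3=b_4=0$ has codimension at least $5$. Letting the two parameters of $p'$ vary leaves codimension at least $3$.

Suppose $c=0$. Then $p'\neq0$, and only its class in $\PP^1$ matters. If $\tr\kappa=0$, which is one condition on $T$, then $\kappa^2=-\det\kappa$. In that case $b_3=0$ means $\bar g=-\bar f\det\kappa$, which is at least two more conditions. If $\tr\kappa\neq0$, then the form $\kappa\alpha\wedge\beta$ is not symmetric, so $N\to\bar N$ is injective and $\bar N$ consists of all quadrics. Also, $\kappa^2$ is not scalar. The equation $b_3=0$ then imposes four conditions on $(f,g)$, except for the at most two classes $[p']$ fixed by $\kappa^2$, for which it imposes three. Again the codimension is at least $3$.

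\smallskip
\noindent\emph{Case 2: exactly one rank is $1$.}
This is one condition on $T$, so we need two more. By symmetry, assume that $\alpha$ has rank $1$, and take $\beta$ as local coordinates. We may assume that $T$ is given by $\mu=\alpha_2=0$, $\alpha_1=u$ and $\lambda=v$, where $u,v$ are independent linear forms in $\beta$. Now $\bar N$ consists of the quadrics divisible by $u$. Modulo $\mm^3$, the equations of $X_W$ give
\[
\lambda=v+\bar f,\qquad \mu=\bar g,\qquad
\alpha_1=u+\bar\psi_1-v\beta_1,\qquad \alpha_2=\bar\psi_2-v\beta_2,
\]
with $(f,g,\psi_1,\psi_2)\in N^4$. From $b_2=0$ and \eqref{eq:conj} we obtain
\[
b=c\,\bigl(\lambda u-\alpha_1v+\mu p_0(\alpha)\bigr)+\alpha_2r,
\]
where $c\in\CC$, $r$ is a linear form in $\beta$, and $p_0$ is a linear form determined by $T$. Hence
\[
b_3=c\,\bigl(u\bar f-v\bar\psi_1+v^2\beta_1+\bar g\,p_0(u,0)\bigr)+(\bar\psi_2-v\beta_2)\,r.
\]
If $c=0$, then $r\neq0$ and $\bar\psi_2=v\beta_2$, which is at least two conditions. If $c=1$, reducing $b_3=0$ modulo $u$ gives $\beta_2r=v\beta_1\pmod u$. This cannot hold for all $r$, since $u$ does not divide both $\beta_1$ and $\beta_2$. So $r$ depends on at most one parameter. For each $r$, the equation $b_3=0$ imposes at least three conditions, because $(f,\psi_1)\mapsto u\bar f-v\bar\psi_1$ has rank $3$. This leaves the two conditions we need.

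\smallskip
\noindent\emph{Case 3: both ranks are $1$.}
This is two conditions on $T$. It is a third condition for $\alpha|_T$ and $\beta|_T$ to have the same kernel or the same image. We may therefore assume that $\alpha_2=\beta_1=0$ on $T$, and that $s=\alpha_1$ and $t=\beta_2$ are local coordinates. Then $\bar\lambda\notin\langle s\rangle$, $\bar\mu\notin\langle t\rangle$ and $\bar N=\langle st\rangle$. On $X_W$ the functions $A_2$ and $B_1$ equal elements of $N$. So $\alpha_2$ and $\beta_1$ have leading terms $tu$ and $sv$, for some nonzero linear forms $u,v$.

By \eqref{eq:conj}, $b$ is a combination of
\[
\alpha_1\beta_2,\quad \lambda\beta_2,\quad \mu\alpha_1,\quad
\alpha_2\beta_2,\quad \alpha_1\beta_1,\quad \alpha_2\beta_1.
\]
Their leading terms are
\[
st,\quad \bar\lambda t,\quad \bar\mu s,\quad t^2u,\quad s^2v,\quad stuv.
\]
These are linearly independent and have degree at most $4$. Thus $b\notin\mm^5$, and no such web is bad.
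\end{proof}

\begin{corollary}\label{cor:fano}
Let $S$ be a general Enriques surface and $D$ any Fano polarization on $S$. No divisor in $|\pi^*D|$ has multiplicity at least $5$ at a point $z\in X$ and at least $2$ at $\iota(z)$.
\end{corollary}

\begin{proof}
Put $L=\pi^*D$. The assertion for $(S,D)$ is that
\[
H^0(X,L)\longrightarrow L/\mm_z^5L\oplus L/\mm_{\iota(z)}^2L
\]
is injective for all $z\in X$. This condition is open in families, because $h^0(L)=12$ is constant and $X$ is proper. By Proposition \ref{prop:web} it holds for some pair $(S,D)$. The moduli space of pairs is irreducible of dimension $10$, so the condition fails on a subset of dimension at most $9$. Such a subset cannot dominate the $10$-dimensional moduli space of Enriques surfaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seshadri}]
Let $S$ satisfy the conclusions of Lemma \ref{lem:pic} and Corollary \ref{cor:fano}. A component of a divisor computing $\phi(H)$ shows that $\varepsilon(H)\leq\phi(H)$. If the inequality is strict, there is an irreducible curve $C$ with a point $x$ of multiplicity $m$ such that
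\begin{equation}\label{eq:sub}
C\cdot H<m\phi(H).
\end{equation}
Lemma \ref{lem:degree} and the genus formula give
\[
m(m-1)>C^2\geq m(m-1)-2+2p_g(C).
\]
As $C^2$ is even, $C$ is rational and $C^2=m(m-1)-2$. By \S\ref{sec:rational} we have $C\sim2D$ and $\pi^*C=C'+\iota(C')$, where $C'$ and $\iota(C')$ are distinct irreducible curves in $|\pi^*D|$. Moreover $D^2\geq0$, so $D$ is effective. Lemma \ref{lem:degree} with $n=1$ gives $C\cdot H\geq2\phi(H)$. Hence $m\geq3$ and $C^2>0$.

Since $C^2<m^2$, Lemma \ref{lem:phi} gives $\phi(C)\leq m-1$. Let $E$ compute $\phi(C)$. If $E\cdot C\leq m-2$, then $C-E$ is effective with $(C-E)^2\geq(m-1)(m-2)$. Lemma \ref{lem:degree} then yields
\[
C\cdot H=(C-E)\cdot H+E\cdot H\geq m\phi(H),
\]
contrary to \eqref{eq:sub}. So $\phi(C)=m-1$. With $k=\phi(D)$, we get
\[
m=2k+1,\qquad D^2=k^2+\tfrac12(k-1).
\]
As $D^2$ is an even integer, $k\geq3$. Lemma \ref{lem:phi} now gives $\frac12(k-1)\geq k-2$, so $k=3$. Thus $m=7$, and $D$ is a Fano polarization.

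Let $a\geq a'$ be the multiplicities of $C'$ at the two points over $x$, so that $a+a'=7$. Since $(C')^2=20$, the curve $C'$ has arithmetic genus $11$, which forces $a\leq5$. On the other hand $2aa'\leq C'\cdot\iota(C')=20$, which excludes $(a,a')=(4,3)$. Therefore $(a,a')=(5,2)$, contradicting Corollary \ref{cor:fano}.
\end{proof}

\end{document}
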